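\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\ind}{\mathbf 1}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[The threshold of Eulerian percolation]{The threshold of Eulerian percolation on $\mathbb Z^2$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Condition Bernoulli bond percolation on $\Z^2$ to have even degrees everywhere. Garet, Marchand and Marcovici determined the parameters $p$ for which this model has an infinite cluster, leaving out $p=1/\sqrt2$. We give a short proof of their theorem that covers this value too. It quotes no earlier result on the percolation of Ising spins. The main tools are a chessboard modification combined with the OSSS inequality, and a count of induced paths.
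\end{abstract}

\maketitle

\section{Introduction}

Call a configuration of open edges of $\Z^2$ \emph{even} if all its degrees are even. Conditioning Bernoulli bond percolation with parameter $p$ to be even gives the \emph{Eulerian percolation} measure $\mu_p$. As recalled in Section~\ref{sec:measures}, it is also the law of the contours of the Ising model on the faces of $\Z^2$ at inverse temperature $\beta$, where
$$e^{-2\beta}=\frac{p}{1-p}.$$
Throughout, $p$ and $\beta$ are linked by this relation. Let $\C$ be the event that some open cluster is infinite. The critical point $\beta_c=\frac12\log(1+\sqrt2)$ corresponds to $p_c=1-1/\sqrt2$.

\begin{theorem}\label{thm:main}
For Eulerian percolation on $\Z^2$,
\begin{itemize}
\item $\mu_p(\C)=0$ if $0\le p\le p_c$;
\item $\mu_p(\C)=1$ if $p_c<p\le1$.
\end{itemize}
Equivalently, under any Ising Gibbs measure with parameter $\beta\in\R$, the contours almost surely percolate if $\beta<\beta_c$, and almost surely do not if $\beta\ge\beta_c$.
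\end{theorem}

For $p\neq1/\sqrt2$, this is Theorem~1.3 of Garet, Marchand and Marcovici~\cite{GMM} (we refer to the arXiv version). They conjecture the remaining case. Theorem~\ref{thm:main} also answers the planar case of a question of Hansen, Jiang and Klausen~\cite[Question~5.1]{HJK}. The proof is divided as follows.
$$
\begin{array}{|c|c|c|c|c|}
\hline
p & (0,p_c] & (p_c,1/2] & (1/2,1-p_c) & [1-p_c,1)\\
\hline
\beta & [\beta_c,\infty) & [0,\beta_c) & (-\beta_c,0) & (-\infty,-\beta_c]\\
\hline
\mu_p(\C) & 0&1&1&1\\
\hline
\text{Lemma} & \ref{lem:low} & \ref{lem:high} & \ref{lem:reflect} & \ref{lem:peierls}\\
\hline
\end{array}
$$
The first and third ranges take a paragraph each. For them we keep the ideas of~\cite{GMM}: a comparison with the random-cluster model, and a coupling of $\mu_p$ with $\mu_{1-p}$. The simplification lies mainly in the other two.

\medskip
1. For $p_c<p\le1/2$, the proof in~\cite{GMM} rests on Higuchi's theorem~\cite{Hig93} that infinite $*$-clusters of both signs coexist at high temperature. That theorem carries the difficulty of this range, and its proof is a long adaptation of Kesten's crossing arguments to dependent spins. We prove it directly, with no Russo--Seymour--Welsh estimate, lowest crossing or renormalisation. We start from a triangulation, where a square is crossed with probability at least $1/2$, and add the missing diagonals at random.

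This is an enhancement in the sense of Aizenman and Grimmett~\cite{AG}. We analyse it by the decision tree method of Duminil-Copin, Raoufi and Tassion~\cite{DRT}. The closest earlier work is that of Jiang and Lang~\cite{JL} on a three-dimensional Ising model. The absorption scheme in Lemma~\ref{lem:cov} is theirs, and they also suggest adding random diagonals to a planar triangulation. Their estimate goes through ratio mixing, which we replace by one use of the FKG inequality in the manner of Lebowitz~\cite{Leb}. Our local modification is a chessboard pattern, which is used in~\cite{GMM} to prove uniqueness of the infinite cluster.

\medskip
2. For $p>1/\sqrt2$, the proof in~\cite{GMM} is complete when $p>3/4$. The rest of the range is covered by a sketched adaptation of the work of Beffara and Duminil-Copin~\cite{BDC}. We use a first moment bound instead. The number of induced paths with $n$ steps is at most of order $(1+\sqrt2)^n$, and $1+\sqrt2$ happens to equal $e^{2\beta_c}$. This is just enough to reach $p=1/\sqrt2$ itself.

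\section{Eulerian percolation measures and the Ising model}\label{sec:measures}

\subsection*{Spins and contours}
We keep the word \emph{edge} for the percolation lattice. Its faces are called \emph{sites} and are given integer coordinates. A \emph{bond} is a pair of sites at distance $1$, and a \emph{diagonal} is a pair of sites at Euclidean distance $\sqrt2$. Unless otherwise stated, paths and circuits of sites use bonds only; $*$-paths may also use diagonals. A site $x$ is \emph{black} if $x_1+x_2$ is even, and \emph{white} otherwise. A diagonal has the colour of its two ends. We write $\|x\|$ for the supremum norm, and $B_k(x)=\{y:\|y-x\|\le k\}$.

Each site $x$ carries a spin $\sigma_x=\pm1$. In the \emph{contour configuration} of $\sigma$, an edge is open when it separates opposite spins. This configuration is even, and each even configuration comes from exactly two spin configurations, $\sigma$ and $-\sigma$. A closed edge separates equal spins, so planar duality \cite[Section~11.2]{GriPerc} gives:
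\begin{itemize}
\item[(D)] If all open clusters are finite, then every finite set of sites is surrounded by a circuit on which the spin is constant.
\end{itemize}

\subsection*{Standard facts on the Ising model}
The Ising weights are $\exp(\beta\sum\sigma_x\sigma_y)$, where the sum is over bonds. We use the following facts; see~\cite{FV} for those given without a reference.

\begin{itemize}
\item[(I1)] For $\beta\ge0$, let $\gamma_\beta$ be the limit of the finite-volume measures with $+$ boundary condition. Reversing the black spins exchanges the Gibbs measures at $\beta$ and $-\beta$; let $\gamma_{-\beta}$ be the image of $\gamma_\beta$. For every real $\beta$, each Gibbs measure is a mixture of $\gamma_\beta$ and its image under $\sigma\mapsto-\sigma$ \cite{Aiz,Hig81}.

\item[(I2)] Given all the other spins, a spin takes each value with probability at least $\epsilon=1/(1+e^{8|\beta|})$.

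\item[(I3)] For $\beta\ge0$, the measure $\gamma_\beta$ is \emph{monotonic}: the conditional mean of one variable, given finitely many others, is increasing in their values. Increasing functions have nonnegative covariance (FKG). In a box with nonnegative couplings and $+$ boundary condition, every product of spins has nonnegative mean (Griffiths).

\item[(I4)] For $0\le\beta<\beta_c$, the mean $m_k$ of $\sigma_0$ in $B_k(0)$ with $+$ boundary condition decays exponentially in $k$ (\cite{ABF}; see also \cite[Theorem~1.6]{DRT}). The Gibbs measure is then unique. It is therefore tail trivial, and invariant under lattice symmetries and under $\sigma\mapsto-\sigma$.

\item[(I5)] For $\beta\ge0$, sample $\gamma_\beta$ and retain each bond with equal spins independently with probability $r=1-e^{-2\beta}$. The edges not crossed by a retained bond form the free random-cluster model with $q=2$ and parameter $r^*=(2-2r)/(2-r)$. This model almost surely has no infinite cluster if $r^*\le2-\sqrt2$ \cite[Theorems~4.91, 6.13 and~6.17]{GriRC}.
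\end{itemize}

\subsection*{The measure $\mu_p$}
The measures $\mu_0$ and $\mu_1$ are concentrated on the empty and the full configuration, and Theorem~\ref{thm:main} is trivial for them. Let $0<p<1$. A \emph{Eulerian percolation measure} is a law on even configurations with the following property: for every finite set $F$ of edges, given the states outside $F$, each even completion has probability proportional to $(p/(1-p))^N$, where $N$ is its number of open edges in $F$. We include a proof of the next statement, which is contained in \cite[Theorem~1.1]{GMM}.

\begin{lemma}\label{lem:measure}
There is exactly one such measure $\mu_p$. It is the law of the contours under any Ising Gibbs measure with parameter $\beta$.
\end{lemma}

\begin{proof}
Let $B$ be a box of sites and $F$ the set of their sides. The complement of $B$ is connected, so knowing the spins outside $B$ amounts to knowing one of them and the edges outside $F$. Given these data, taking contours is a bijection from the spin configurations in $B$ to the even completions on $F$. The Ising weight is proportional to $e^{-2\beta N}=(p/(1-p))^N$. Both Gibbs properties need only be checked on boxes. Hence the contours of an Ising Gibbs measure form a Eulerian percolation measure. Conversely, a Eulerian percolation measure lifts to an Ising Gibbs measure if we choose between $\sigma$ and $-\sigma$ with a fair coin. By (I1), all Ising Gibbs measures have the same contour law.
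\end{proof}

\section{Percolation properties}

By Lemma~\ref{lem:measure}, we may work with the contours of $\gamma_\beta$. Theorem~\ref{thm:main} is the union of Lemmas~\ref{lem:low}, \ref{lem:high}, \ref{lem:reflect} and~\ref{lem:peierls}.

\subsection{The ferromagnetic range: $p\le1/2$}

\begin{lemma}\label{lem:low}
If $0<p\le p_c$, then $\mu_p(\C)=0$.
\end{lemma}

\begin{proof}
In (I5), no contour edge is crossed by a retained bond, and $r^*=2p\le2-\sqrt2$.
\end{proof}

\begin{lemma}\label{lem:high}
If $p_c<p\le1/2$, then $\mu_p(\C)=1$.
\end{lemma}

We deduce this from Higuchi's theorem, which we then prove.

\begin{proposition}\label{prop:star}
If $0\le\beta<\beta_c$, then $\gamma_\beta$-almost surely there is an infinite self-avoiding $*$-path of spins $+1$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:high}]
By symmetry, there is also an infinite $*$-path of spins $-1$. A circuit surrounding the starting points of the two $*$-paths contains a site of each, so its spin is not constant. Now apply (D).
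\end{proof}

For the rest of this subsection, fix $\beta\in[0,\beta_c)$ and write $\gamma=\gamma_\beta$. Using (I4), fix $k$ such that
$$(8k+4)\,m_k\le1/2.$$
The constants $c,C>0$ depend only on $\beta$ and $k$. A set of sites is \emph{pivotal} for an increasing event if the event holds when the spins of the set are all replaced by $+1$, and fails when they are all replaced by $-1$.

\begin{lemma}\label{lem:cov}
For every increasing event $A$ that depends on finitely many spins,
$$\sum_x\gamma(\ind_A\sigma_x)\le2\sum_x\gamma\big(B_k(x)\text{ is pivotal for }A\big).$$
\end{lemma}

\begin{proof}
Put $u_x=\gamma(\ind_A\sigma_x)$. If $A$ does not depend on the spins in $B_j(x)$, then $|u_x|\le m_j$, so $\sum_x|u_x|<\infty$. Let $g_x$ be the conditional mean of $\sigma_x$ given the spins outside $B_k(x)$. Under this conditioning, the covariance of $\ind_A$ and $\sigma_x$ is at most $1$, and it vanishes unless $B_k(x)$ is pivotal. Thus
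$$u_x\le\gamma\big(B_k(x)\text{ is pivotal for }A\big)+\gamma(\ind_Ag_x).$$
We have $|g_x|\le m_k$, and $g_x$ depends only on the set $\partial_x$ of the $8k+4$ outside sites joined to $B_k(x)$ by a bond. So the centred function $m_k\sum_{y\in\partial_x}\sigma_y-g_x$ is increasing, and FKG gives $\gamma(\ind_Ag_x)\le m_k\sum_{y\in\partial_x}u_y$. Summed over $x$, these terms contribute at most $(8k+4)m_k\sum_yu_y\le\frac12\sum_yu_y$, which we move to the left-hand side.
\end{proof}

We now add the random diagonals. Let $(\xi_e)$ be independent Bernoulli variables with parameter $s$, indexed by the black diagonals and independent of $\sigma$. Write $\P_s$ for the law of $(\sigma,\xi)$. Let $G$ be the graph made of all bonds, all white diagonals, and the black diagonals with $\xi_e=1$. A \emph{$+$path} is a path in $G$ whose sites have spin $+1$, \emph{except possibly the first and the last}. Set
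$$\Lambda_n=B_{2n}(0),\qquad A_n=\{\text{some $+$path goes from $0$ to a site outside }\Lambda_n\},$$
$$\theta_n(s)=\P_s(A_n),\qquad \Sigma_n=\theta_0+\dots+\theta_{n-1}.$$
Note that $\theta_0=1$. The event $A_n$ is increasing in $(\sigma,\xi)$, and depends only on the spins in $\Lambda_n$ and the diagonals meeting $\Lambda_n$. The model is invariant under translation by any black site.

The next lemma turns a pivotal square into a pivotal diagonal.

\begin{lemma}\label{lem:chess}
Let $D\subset\Lambda_n$ be a square with side length at least $2$ and black corners, and let $E_D$ be the set of black diagonals meeting $D$. Suppose that $D$ is pivotal for $A_n$. Reset the spins in $D$ to $+1$ on black sites and $-1$ on white sites. Then $A_n$ holds if $\xi$ is reset to $1$ on $E_D$, and fails if $\xi$ is reset to $0$ on $E_D$.
\end{lemma}

\begin{proof}
Let $\xi=1$ on $E_D$. The black sites of $D$ are then connected to one another by diagonals of $G$. Since the corners are black, every outside site at sup-distance $1$ from $D$ is adjacent in $G$ to one of them. The origin is black too. So a $+$path that realises $A_n$ when $D$ is filled with $+1$ can be rerouted through the black sites of $D$, from its first visit to $D$ to its last.

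Now let $\xi=0$ on $E_D$, and suppose that $A_n$ holds. Take a shortest $+$path realising it. As $A_n$ fails when $D$ is filled with $-1$, this path has an intermediate site $z\in D$, which must be black. The two sites next to $z$ on the path are joined to it by bonds. They are white, so neither is the origin. Each therefore has spin $+1$ or lies outside $\Lambda_n$, and in both cases lies outside $D$. It follows that $z$ is a corner of $D$ and that these two sites form a white diagonal. The path can then skip $z$, a contradiction.
\end{proof}

We shall use the OSSS inequality for monotonic measures \cite[Theorem~1.1]{DRT}. Let $\P$ be a monotonic measure on $\{0,1\}^I$ with $I$ finite, and let $A$ be an increasing event. Suppose that an algorithm determines $\ind_A$ by querying the coordinates $\omega_i$ one at a time, each query being chosen according to the previous answers. If $\delta_i$ is the probability that $\omega_i$ is queried, then
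\begin{equation}\label{eq:osss}
\P(A)(1-\P(A))\le\sum_{i\in I}\delta_i\Cov(\ind_A,\omega_i).
\end{equation}
By (I3), this applies under $\P_s$ to any finite family of the variables $(1+\sigma_x)/2$ and~$\xi_e$.

\begin{lemma}\label{lem:diff}
For $n>k$ and $s\in[1/4,3/4]$, we have $\theta_n'\ge c\,n\,\theta_n/\Sigma_n$.
\end{lemma}

\begin{proof}
1. We first bound the covariances. Russo's formula gives
$$\theta_n'=\sum_e\P_s(e\text{ is pivotal})\ge\sum_e\Cov(\ind_{A_n},\xi_e).$$
If $B_k(x)$ meets $\Lambda_n$, choose a square $D\subset\Lambda_n$ containing $B_k(x)\cap\Lambda_n$, with side length $2k+2$ and corners in $(2\Z)^2$. Whenever $B_k(x)$ is pivotal, so is $D$. In that case, add the diagonals of $E_D$ one at a time in Lemma~\ref{lem:chess}. This gives values of the variables in $D\cup E_D$ for which some $e\in E_D$ is pivotal. Given all the other variables, these values have probability at least $\epsilon^{|D|}4^{-|E_D|}$. Hence
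$$\P_s\big(B_k(x)\text{ is pivotal}\big)\le C\sum_{e\in E_D}\P_s(e\text{ is pivotal}).$$
Each $e$ appears for a bounded number of sites $x$. Applying Lemma~\ref{lem:cov} for fixed $\xi$ and averaging over $\xi$, we obtain
\begin{equation}\label{eq:cov}
\sum_x\Cov(\ind_{A_n},\sigma_x)+\sum_e\Cov(\ind_{A_n},\xi_e)\le C\theta_n'.
\end{equation}

2. We now use the exploration of~\cite{DRT}. For $1\le r\le n$, let $S_r=\{x:\|x\|=2r\}$. Call a site \emph{reached} if it is joined to $S_r$ by a path of $G$ in $\Lambda_n$ all of whose spins are $+1$. The $r$-th algorithm first queries the spins on $S_r$. Whenever it finds a reached site, it queries the black diagonals containing that site and the spins of $\Lambda_n$ at sup-distance $1$ from it. This determines $A_n$, since a path from $0$ must visit $S_r$ before leaving $\Lambda_n$.

If the spin at $x$, or a diagonal containing $x$, is queried, then either $x\in S_r$ or $B_1(x)$ contains a reached site. In both cases, some black site $z\in B_2(x)$ is joined to $S_r$ by a $+$path. For a given $z$, this has probability at most $\theta_j$ whenever $2j<\big|2r-\|z\|\big|$. The sum of these probabilities over $r$ is thus at most $1+2\Sigma_n\le3\Sigma_n$. So the query probabilities of any one variable add up to at most $C\Sigma_n$. Summing \eqref{eq:osss} over $r$ and using \eqref{eq:cov}, we get
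$$n\,\theta_n(1-\theta_n)\le C\,\Sigma_n\,\theta_n'.$$
Finally $1-\theta_n\ge\epsilon^8$, because $A_n$ fails when the eight sites around $0$ have spin $-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:star}]
At $s=0$, the graph $G$ is a triangulation. So the square $[0,2n+1]^2$ is crossed in $G$ either horizontally by spins $+1$ or vertically by spins $-1$. Exchanging the two coordinates and reversing all spins shows that these events are equally likely. A horizontal crossing starting at $(0,j)$ gives a $+$path from the black site $z\in\{(0,j),(-1,j)\}$ to the outside of $z+\Lambda_n$. By a union bound over $j$,
$$\theta_n(s)\ge\theta_n(0)\ge\frac1{4n+4}.$$

It remains to integrate Lemma~\ref{lem:diff} twice, as in \cite[Lemma~3.1]{DRT}. Integrating $\theta_n'/\theta_n$ over $[1/4,1/2]$ gives
$$\log(4n+4)\ge\frac{cn}{4\,\Sigma_n(1/2)},\qquad\text{so}\qquad\log\Sigma_n(1/2)\ge(1-o(1))\log n.$$
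Next, $\theta_n/\Sigma_n\ge\log(\Sigma_{n+1}/\Sigma_n)$. Uniformly on $[1/2,3/4]$, we therefore have
$$\sum_{k<n<N}\frac{\theta_n'}{n}\ge c\log\frac{\Sigma_N}{\Sigma_{k+1}}\ge c\log\frac{\Sigma_N(1/2)}{k+1}\ge(c-o(1))\log N.$$
Integration yields $\sum_{k<n<N}\theta_n(3/4)/n\ge(c/4-o(1))\log N$. The nonincreasing sequence $\theta_n(3/4)$ thus has a limit of at least $c/4$.

When all the events $A_n$ occur, $\sigma$ contains an infinite self-avoiding $*$-path of spins $+1$. The existence of such a path is a tail event of positive probability, so it has probability $1$ by (I4).
\end{proof}

\subsection{The antiferromagnetic range: $p>1/2$}

Here we write $\beta=-b$, with $b>0$.

\subsubsection{The case $1/2<p<1/\sqrt2$}

The coupling of~\cite{GMM} can be built directly in infinite volume by conditioning on the white spins.

\begin{lemma}\label{lem:reflect}
If $1/2<p<1/\sqrt2$, then $\mu_p(\C)=1$.
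\end{lemma}

\begin{proof}
By (I1), the white spins have the same law under $\gamma_b$ and $\gamma_{-b}$. Use the same white spins for both measures. Given these, the black spins are independent. The open sides of a black face form one of two complementary sets, and a set $F$ has weight $e^{-2b|F|}$ under $\gamma_b$ and $e^{2b|F|}$ under $\gamma_{-b}$. If both sets have two elements, the two laws agree. Otherwise the larger set is more likely under $\gamma_{-b}$ than under $\gamma_b$.

We can thus couple the black spins so that each black face either has the same open sides in both configurations, or has at least three open sides in the antiferromagnetic one. Three sides connect all four corners, and every edge is a side of a black face. So the ends of each open edge of the ferromagnetic configuration are connected in the antiferromagnetic one. Since $b<\beta_c$, the former has an infinite cluster by Lemma~\ref{lem:high}, and hence so does the latter.
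\end{proof}

\subsubsection{The case $p\ge1/\sqrt2$}

\begin{lemma}\label{lem:peierls}
If $1/\sqrt2\le p<1$, then $\mu_p(\C)=1$.
\end{lemma}

\begin{proof}
Put $\lambda=1+\sqrt2$. The assumption says that $e^{2b}\ge\lambda$.

\smallskip
1. Let $\pi$ be a self-avoiding path with $n$ bonds. We claim that
\begin{equation}\label{eq:path}
\gamma_{-b}(\sigma\text{ is constant on }\pi)\le e^{-2bn}\,\gamma_b(\sigma\text{ is constant on }\pi)\le\lambda^{-n}(1-\epsilon)^n.
\end{equation}
The second inequality follows from (I2). For the first, consider the model with parameter $b$ and $+$ boundary condition in a box containing $\pi$. Let $\langle\cdot\rangle$ be its expectation once the couplings on the bonds of $\pi$ are set to $0$. For $t=\pm1$, the probability in the original model that $\sigma_x\sigma_y=t$ on all these bonds equals
$$K\,e^{tbn}\Big\langle\prod_{xy\in\pi}(1+t\,\sigma_x\sigma_y)\Big\rangle,$$
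where $K$ does not depend on $t$. By Griffiths' inequality, the bracket is a polynomial in $t$ with nonnegative coefficients. Its value at $-1$ is therefore at most its value at $1$. Let the box grow. Reversing the black spins turns the event for $t=-1$ into the event that $\sigma$ is constant on $\pi$, and \eqref{eq:path} follows.

\smallskip
2. A self-avoiding path is \emph{induced} if no bond joins two of its non-consecutive sites. Such a path never makes two left turns, or two right turns, at consecutive sites. If it has $n$ steps, it is described by its first step and a word of length $n-1$ in the letters $S,L,R$ (straight, left, right) that avoids $LL$ and $RR$. Let $w_m$ count these words of length $m$. A nonempty word has two extensions, and a third one if it ends with $S$. Thus $w_0=1$, $w_1=3$ and $w_{m+1}=2w_m+w_{m-1}$. As $\lambda^2=2\lambda+1$, induction gives $w_m\le\lambda^{m+1}$.

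So at most $4\lambda^n$ induced paths with $n$ steps start at a given site. By \eqref{eq:path}, the probability that the spin is constant on one of them is at most $4(1-\epsilon)^n$.

\smallskip
3. Suppose that $\C$ fails, and let $N\ge1$. By (D), a circuit of constant spin surrounds $B_N(0)$. It contains a site $(n,0)$ with $n\ge N$ and a site with negative first coordinate. A shortest path of constant spin between these two sites is induced and has at least $n$ steps. Keeping its first $n$ steps, we obtain
$$1-\mu_p(\C)\le\sum_{n\ge N}4(1-\epsilon)^n,$$
which tends to $0$ as $N\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aiz}
M.~Aizenman, Translation invariance and instability of phase coexistence in the two-dimensional Ising system, \emph{Comm. Math. Phys.} 73 (1980), 83--94.

\bibitem{ABF}
M.~Aizenman, D.~J. Barsky and R.~Fern\'andez, The phase transition in a general class of Ising-type models is sharp, \emph{J. Stat. Phys.} 47 (1987), 343--374.

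\bibitem{AG}
M.~Aizenman and G.~Grimmett, Strict monotonicity for critical points in percolation and ferromagnetic models, \emph{J. Stat. Phys.} 63 (1991), 817--835.

\bibitem{BDC}
V.~Beffara and H.~Duminil-Copin, The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$, \emph{Probab. Theory Related Fields} 153 (2012), 511--542.

\bibitem{DRT}
H.~Duminil-Copin, A.~Raoufi and V.~Tassion, Sharp phase transition for the random-cluster and Potts models via decision trees, \emph{Ann. of Math.} 189 (2019), 75--99; arXiv:1705.03104.

\bibitem{FV}
S.~Friedli and Y.~Velenik, \emph{Statistical Mechanics of Lattice Systems}, Cambridge University Press, 2017.

\bibitem{GMM}
O.~Garet, R.~Marchand and I.~Marcovici, Does Eulerian percolation on $\Z^2$ percolate?, \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 15 (2018), 279--294; arXiv:1607.01974.

\bibitem{GriPerc}
G.~Grimmett, \emph{Percolation}, second edition, Springer, 1999.

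\bibitem{GriRC}
G.~Grimmett, \emph{The Random-Cluster Model}, Springer, 2006.

\bibitem{HJK}
U.~T. Hansen, J.~Jiang and F.~R. Klausen, A general coupling for Ising models and beyond, arXiv:2506.10765.

\bibitem{Hig81}
Y.~Higuchi, On the absence of non-translation invariant Gibbs states for the two-dimensional Ising model, in \emph{Random Fields (Esztergom, 1979)}, North-Holland, 1981, 517--534.

\bibitem{Hig93}
Y.~Higuchi, Coexistence of infinite $(*)$-clusters II. Ising percolation in two dimensions, \emph{Probab. Theory Related Fields} 97 (1993), 1--33.

\bibitem{JL}
J.~Jiang and S.~Lang, Percolation of both signs in a triangular-type 3D Ising model above $T_c$, arXiv:2503.21147.

\bibitem{Leb}
J.~L. Lebowitz, Bounds on the correlations and analyticity properties of ferromagnetic Ising spin systems, \emph{Comm. Math. Phys.} 28 (1972), 313--321.

\end{thebibliography}

\end{document}
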